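# A short proof that a mean-field neural network blows up infinitely often

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadun and Taillefumier proved that the delayed Poissonian mean-field network has, at strong coupling, a unique global solution with infinitely many blowups. They also proved that this solution converges as the refractory period vanishes. We give a short, self-contained proof of both statements, including the local existence theory. It rests on one differential inequality, which follows from conservation of mass, and one contraction estimate, which follows from Fubini's theorem.

## 1. Known results and what is new

The delayed Poissonian mean-field model describes integrate-and-fire neurons with drift $\nu$, reset value $\Lambda$, coupling $\lambda$ and refractory period $\epsilon$. Taillefumier and Whitman [2] formulated it as a fixed-point problem for a time change, and solved that problem through one blowup. Sadun and Taillefumier [1] then proved the following.

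* There are constants $C_\Lambda,L_\Lambda>0$ with this property. Let $\lambda\ge L_\Lambda$ and $0\le\epsilon<C_\Lambda/\nu$, and take a natural initial condition with mass at least $1-C_\Lambda/\lambda$ at $\Lambda$. Then there is a unique global solution. It has infinitely many blowups, each of size at least $1-C_\Lambda/\lambda$, and the gaps between them are bounded away from zero [1, Theorems 1.8 and 3.2, Proposition 4.1].
* As $\epsilon\downarrow0$, the inverse time change, the blowup times and the blowup sizes converge to those for $\epsilon=0$ [1, Theorems 1.9 and 4.4].

Their proof imports the local theory of [2] and establishes recurrence of blowups through five propositions. The limit $\epsilon\downarrow0$ takes four more propositions and two appendices, which track the voltage density in $L^1$.

I know of no other proof. Papadopoulos and Taillefumier [3] prove global well-posedness when the refractory period is random with a smooth density, which excludes a fixed period. Dou and Zhou [4] use a different continuation rule through blowups. Dou, Perthame, Salort and Zhou [5] treat a model with constant diffusion.

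The contribution here is a simpler proof of both results. I keep three ideas from [1]: the cycle of trigger, blowup and reset; the use of the hazard rate to bound flux by mass; and the exponential decay of the surviving mass during a blowup. The simplifications are these.

1. **One differential inequality.** Conservation of mass gives $g'\ge g-\frac14$ for the rescaled flux just after a large reset. This replaces the splitting into two subpopulations and the comparison of their renewal equations.
2. **One contraction.** Writing the delayed time as the length of a sublevel set makes it Lipschitz in $L^1$. This handles $\epsilon>0$, $\epsilon=0$, singular reset rates and simultaneous resets together.
3. **No density estimates.** The limit $\epsilon\downarrow0$ follows from compactness and uniqueness.

No result of [1]–[5] is used in the proof.

## 2. The problem and the theorem

**Units.** Replace $t$ by $\nu t$, and hence $\epsilon$ by $\nu\epsilon$, so that $\nu=1$. Multiply all masses by $\lambda$, so that the total mass is $\lambda$.

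In the changed time $\sigma$, an active neuron is a Brownian motion with drift $-1$. It starts at $\Lambda$ when it is reset, and fires when it hits $0$. The time from reset to firing has density
$$h(s)=\frac{\Lambda}{\sqrt{2\pi s^3}}\,e^{-(\Lambda-s)^2/(2s)}\quad(s>0),\qquad h(s)=0\quad(s\le0).$$
This function is smooth on $\mathbb R$. Let $H$ be its distribution function and let $\bar H=1-H$.

**Initial data.** These consist of a measure $\rho_0$ on $(-\infty,0]$, which records past resets, a number $\xi_0\le0$, and a past flux $g_0$ on $[\xi_0,0)$. Put $G(\sigma)=-\int_\sigma^0g_0$ on $[\xi_0,0]$. We require
$$\xi_0-G(\xi_0)=-\epsilon,\qquad \int\bar H(-\tau)\,\rho_0(d\tau)-G(\xi_0)=\lambda. \tag{1}$$
We also require either $g_0(\sigma)=\int h(\sigma-\tau)\rho_0(d\tau)$ or $g_0=0$.

The first case gives the normalized *natural* initial conditions of [1, Definition 3.1]. The age distribution used there is $\lambda^{-1}\bar H(-\tau)\rho_0(d\tau)$, with age $-\tau$. The second case gives the purely spatial data used in [1] for the limit $\epsilon\downarrow0$. The initial fraction of neurons at $\Lambda$ is $\pi_0=\rho_0(\{0\})/\lambda$.

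**Solutions.** The unknown is the cumulative flux $G$, a continuous nondecreasing extension of the function above to an interval beginning at $\xi_0$. Given such an extension, set
$$x(\sigma)=\sigma-G(\sigma),\qquad \Psi(\sigma)=\max_{[\xi_0,\sigma]}x,$$
and, for $\sigma\ge0$,
$$\xi(\sigma)=\max\{s\in[\xi_0,\sigma]:\ x(s)=\Psi(s)=\Psi(\sigma)-\epsilon\}. \tag{2}$$
The set in (2) is closed and contains the first time at which $x$ equals $\Psi(\sigma)-\epsilon$. The function $\xi$ is nondecreasing and right-continuous.

Here $\Psi(\sigma)$ is the physical time. The spikes that have been followed by a reset by time $\sigma$ are those fired by time $\xi(\sigma)$. Accordingly, extend $\rho_0$ to a reset measure $\rho$, and define the flux $g$, by
$$\rho((0,\sigma])=G(\xi(\sigma))-G(\xi(0)),\qquad g(\sigma)=\int h(\sigma-\tau)\,\rho(d\tau).$$
We call $G$ a **solution** if $G(\sigma)=\int_0^\sigma g$ for $\sigma\ge0$, that is,
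$$G(\sigma)=\int\big[H(\sigma-\tau)-H(-\tau)\big]\rho_0(d\tau)+\int_0^\sigma h(\sigma-\tau)\big[G(\xi(\tau))-G(\xi(0))\big]d\tau. \tag{3}$$
These definitions involve only the past, so a restriction of a solution to a shorter interval is a solution.

This is the fixed-point problem that specifies the dynamics in [1, Definitions 1.3 and 1.4]. Equation (3) is their renewal equation, with the Markov property applied to the first term and the second term integrated by parts. Their time change is $\Phi(t)=\inf\{\sigma:\Psi(\sigma)>t\}$.

For $\epsilon>0$, (2) is their formula $\xi(\sigma)=\Phi(\Psi(\sigma)-\epsilon)$, because $\Phi(t)$ is the last time at which $\Psi=t$, and $x=\Psi$ there. For $\epsilon=0$, (2) says that resets are immediate, except that during a blowup they are withheld until its end. This is the rule of [1, Definition 4.1].

A **blowup** is a plateau $[S,U]$ of $\Psi$, or equivalently a jump of $\Phi$. Its size is $\pi=(U-S)/\lambda$. It is **full** if $g(S)=1$ and $g'(S)>0$.

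**Theorem.** *There is $\delta_0=\delta_0(\Lambda)>0$ such that for every $\delta\in(0,\delta_0]$ there is $L=L(\Lambda,\delta)$ with the following property. Suppose that*
$$\lambda\ge L,\qquad 0\le\epsilon\le\delta,\qquad \rho_0(\{0\})\ge\lambda-\delta.$$

**(A)** *There is exactly one solution on $[\xi_0,\infty)$. There are times $0=U_0<S_1<U_1<S_2<\cdots$ such that $\Psi=x$ and $g<1$ on $[U_{k-1},S_k)$, while $\Psi$ equals a constant $T_k$ on $[S_k,U_k]$. For all $k\ge1$,*
$$g(S_k)=1,\qquad g'(S_k)\ge\tfrac34,\qquad \lambda-\delta\le U_k-S_k\le\lambda,$$
$$\epsilon+\theta/2\le T_{k+1}-T_k\le\epsilon+\delta/2,$$
*where $\theta>0$ is the smallest solution of $\lambda h(\theta)=\frac13$.*

**(B)** *Fix $\rho_0$ and take $g_0=0$, $\xi_0=-\epsilon$. As $\epsilon\downarrow0$, the functions $G$ and $\Psi$ converge locally uniformly on $[0,\infty)$ to those for $\epsilon=0$. Each $S_k$, $U_k$ and $T_k$ converges to its value for $\epsilon=0$. The time at which the neurons of the $k$th blowup are reset has the same limit as $U_k$.*

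With $C_\Lambda=\delta$, these are the two results quoted in Section 1. Indeed, all blowups are full and have size $\pi_k\ge1-\delta/\lambda$. Since $T_k\to\infty$, the time change $\Phi$ is finite on all of $[0,\infty)$. Since $\Psi$ is $1$-Lipschitz, we also have $S_{k+1}-U_k\ge\epsilon$.

## 3. Mass controls flux

**Constants.** For $s>0$,
$$\frac{h'(s)}{h(s)}=\frac{\Lambda^2}{2s^2}-\frac3{2s}-\frac12 .$$
By l'Hôpital's rule, $h/\bar H\to\frac12$ at infinity, and hence $h'/\bar H\to-\frac14$. Also $\bar H(s+y)/\bar H(s)=\exp(-\int_s^{s+y}h/\bar H)$. So there is $K\ge1$ such that
$$h\le K\bar H,\qquad |h'|\le K\bar H,\qquad \bar H(s+y)\le Ke^{-y/4}\bar H(s)\quad(s,y\ge0). \tag{4}$$
The first two bounds hold on all of $\mathbb R$.

Choose $\delta_0>0$ so that
$$K\delta_0\le\tfrac18,\qquad h'\ge2h\ \text{ on }[0,\delta_0].$$
Given $\delta\le\delta_0$, put $\ell=\lambda H(\delta)/2$. Choose $L$ so that, for all $\lambda\ge L$,
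$$\lambda h(\delta/2)>2,\qquad \ell>\delta,\qquad K\lambda e^{-(\ell-\delta)/4}\le\delta/4. \tag{5}$$
In particular, $\lambda-\delta\ge\lambda/2$ and $\theta<\delta/2$.

**The initial flux.** For natural data and $\xi_0\le\sigma<0$, (4) and (1) give
$$g_0(\sigma)\le K\int_{\tau<0}\bar H(\sigma-\tau)\rho_0(d\tau)=K\Big(\int_{\tau<0}\bar H(-\tau)\rho_0(d\tau)+\int_\sigma^0g_0\Big)\le K\delta .$$
So $g_0\le\frac18$ for both kinds of data. Hence $x$ increases strictly from $-\epsilon$ to $0$ on $[\xi_0,0]$, with $G'\le x'/7$. Therefore
$$\Psi=x\text{ on }[\xi_0,0],\qquad \xi(0)=\xi_0,\qquad -G(\xi_0)\le\epsilon/7. \tag{6}$$

**Conservation of mass.** The active mass at time $\sigma\ge0$ is
$$a(\sigma)=\int_{(-\infty,\sigma]}\bar H(\sigma-\tau)\,\rho(d\tau).$$
By (4), $g\le Ka$. Moreover, $g$ is $C^1$ on $[0,\infty)$ by dominated convergence, since $h(\sigma-\tau)$ and $|h'(\sigma-\tau)|$ are at most $K\bar H(-\tau)$ and vanish for $\tau\ge\sigma$.

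Integrating the identity $\int_0^\sigma h(s-\tau)\,ds=\bar H(-\tau)-\bar H(\sigma-\tau)$ against $\rho$ gives
$$a(\sigma)=a(0)+\rho((0,\sigma])-\int_0^\sigma g. \tag{7}$$
For a solution, (1) and (6) turn this into
$$a(\sigma)=\lambda-\big[G(\sigma)-G(\xi(\sigma))\big]\le\lambda. \tag{8}$$

A solution on $[\xi_0,b]$ has a *reset-free continuation*. To obtain it, give $\rho$ no mass after $b$ and use the formulas above to define $g^\flat$, $a^\flat$, $G^\flat(\sigma)=\int_0^\sigma g^\flat$ and $x^\flat$. By (7), $a^\flat(\sigma)=a(b)-[G^\flat(\sigma)-G(b)]\le\lambda$ for $\sigma\ge b$.

**Lemma 1.** *Consider a solution or its reset-free continuation. Suppose that $m=\rho(\{R\})\ge\lambda-\delta$ for some $R\ge0$, and put $u(\sigma)=m\,h(\sigma-R)$. Then, wherever it is defined on $[R,R+\delta]$,*
$$u\le g\le u+\frac{1+u}8\qquad\text{and}\qquad g'\ge g-\frac14 .$$

*Proof.* Since $h$ increases on $[0,\delta]$, we have $mH(\sigma-R)\le\delta u$. If we delete the atom at $R$ from $\rho$, the remaining active mass is
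$$a(\sigma)-m\bar H(\sigma-R)\le\lambda-m+mH(\sigma-R)\le\delta(1+u).$$
By (4), it follows that $0\le g-u\le(1+u)/8$ and $|g'-u'|\le(1+u)/8$. Since $u'\ge2u$, we get $g'-g\ge u-(1+u)/4\ge-\frac14$. ∎

## 4. Continuation while the clock runs

Say that *the clock runs* at $b$ if $x(b)=\Psi(b)$ and $g(b)<1$.

**Lemma 2.** *Let $G$ be a solution on $[\xi_0,b]$, with $b\ge0$, whose clock runs at $b$. Then there is $S\in(b,\infty]$ such that $G$ extends to a solution whose clock runs throughout $[b,S)$. Any other solution extending $G$ agrees with this one on their common domain. If $S<\infty$, the solution extends to $S$, and $g(S)=1$.*

*Proof.* Put $c=(1-g(b))/2$, $M=b+1-\xi_0$ and $J=[b,b+\eta]$, where $0<\eta\le\delta$. Let $\mathcal X$ be the set of extensions of $G$ that are nondecreasing and $(1-c)$-Lipschitz on $J$. It is complete in the supremum norm.

For each member of $\mathcal X$, we have $\Psi=x$ on $J$, with slope at least $c$. For $\tau\in J$, (2) gives
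$$G(\xi(\tau))=\xi(\tau)-\Psi(\tau)+\epsilon,\qquad \xi(\tau)=\xi_0+\big|\{s\in[\xi_0,\tau]:\Psi(s)\le\Psi(\tau)-\epsilon\}\big|, \tag{9}$$
where $|\cdot|$ denotes Lebesgue measure. In particular, $\rho((b,b+\eta])\le M$.

Let $\Gamma G$ be the extension given on $J$ by the right side of (3). Its derivative $g$ satisfies $0\le g\le g^\flat+Mh(\eta)$ on $J$. Since $g^\flat$ is continuous and $g^\flat(b)=1-2c$, the map $\Gamma$ sends $\mathcal X$ into itself when $\eta$ is small.

Let $G_1,G_2\in\mathcal X$ be at distance $d$, so that $|\Psi_1-\Psi_2|\le d$. A point $s$ can belong to exactly one of the two corresponding sets in (9) only if
$$|\Psi_1(\tau)-\Psi_1(s)-\epsilon|\le2d.$$
For fixed $s$, this confines $\tau\in J$ to a set of length at most $4d/c$. By Fubini's theorem, $\int_J|\xi_1-\xi_2|\le4Md/c$. Hence (3) and (9) give
$$\|\Gamma G_1-\Gamma G_2\|_\infty\le h(\eta)\,(4M/c+\eta)\,d.$$
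Since $h(0)=0$, the map $\Gamma$ is a contraction for all small $\eta$, and its fixed point is a solution. Any solution extending $G$ has continuous $g$, so it lies in $\mathcal X$ for small $\eta$. This proves local existence and uniqueness.

Glue these local solutions over the maximal interval $[b,S)$ on which the clock runs. If $S<\infty$, then $G$ is bounded there because $g<1$. So $\rho((0,S))$ is finite, $g$ is continuous up to $S$, and the solution extends to $S$ with $x(S)=\Psi(S)$. Maximality forces $g(S)=1$. ∎

## 5. Proof of (A)

Call a time $R\ge0$ **ready** if there is exactly one solution on $[\xi_0,R]$ and it satisfies
$$x(R)=\Psi(R),\qquad m:=\rho(\{R\})\ge\lambda-\delta,\qquad a(R)\ge\lambda-\delta/4 .$$
Time $0$ is ready by (1) and (6). We show that every ready time $R$ is followed by one blowup and then by another ready time. Note that $\lambda/2\le m\le\lambda$.

**Step 1: the trigger.** Lemma 1 gives $g(R)\le\frac18$, so Lemma 2 continues the solution uniquely until the first time $S$ at which $g=1$. Since $g\ge u$, and $u(R+\delta/2)>1$ by (5), we have $S<R+\delta/2$.

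Up to time $R+\theta$ we have $u\le\frac13$, and hence $g\le\frac12$. So $S>R+\theta$, and $T:=x(S)$ satisfies
$$\theta/2\le T-x(R)\le\delta/2. \tag{10}$$
By Lemma 1, $g'(S)\ge\frac34$ and $e^{-\sigma}(g-\frac14)$ is nondecreasing. Therefore
$$x'(\sigma)=1-g(\sigma)\ge\tfrac34\,(1-e^{\sigma-S})\qquad(R\le\sigma\le S). \tag{11}$$
Finally, since $g\le1$ on $[R,S]$, (7) gives
$$a(S)\ge a(R)-(S-R)\ge\lambda-3\delta/4.$$

**Step 2: the blowup.** Consider the reset-free continuation from $S$ on three ranges.

* On $[S,R+\delta]$, Lemma 1 gives $g^\flat-\frac14\ge\frac34e^{\sigma-S}$. Hence $x^\flat(\sigma)\le T-\frac38(\sigma-S)^2$.
* On $[R+\delta,R+\ell]$, the atom at $R$ alone gives $G^\flat(\sigma)-G(R)\ge mH(\delta)\ge\ell$. Hence $x^\flat(\sigma)\le x(R)\le T-\theta/2$.
* On $[R+\ell,\infty)$, (4) and (5) give $a^\flat(\sigma)\le Ke^{-(\sigma-S)/4}a(S)\le\delta/4$. Hence $g^\flat\le\frac18$, and $x^\flat$ has slope at least $\frac78$.

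So $x^\flat$ returns to the level $T$ exactly once after $S$, at a time $U>R+\ell$, and
$$T-x^\flat(\sigma)\ge\min\Big\{\tfrac38(\sigma-S)^2,\ \tfrac12\theta,\ \tfrac78(U-\sigma)\Big\}\qquad(S\le\sigma\le U). \tag{12}$$

For any extension past $S$, (2) shows that $\xi$ stays equal to $\xi(S)$ as long as $x$ stays below $T$. No reset occurs during that time. A reset at $U$ itself does not affect $g$ on $[0,U]$, so $G^\flat$ is a solution up to $U$.

Conversely, any solution has $g(S)=1$ and $g'(S)>0$, so $x<T$ immediately after $S$. It then coincides with $G^\flat$ until $x$ returns to $T$, which happens at $U$. Thus the solution is unique up to $U$.

Since $x(U)=x(S)$, the length of the plateau is
$$U-S=G(U)-G(S)=a(S)-a^\flat(U)\in[\lambda-\delta,\lambda]. \tag{13}$$

**Step 3: the reset.** The clock runs at $U$, so Lemma 2 applies again. While $\sigma\ge U$ and $\Psi(\sigma)<T+\epsilon$, we have $\xi(\sigma)\le S$. Then (8) and (13) give $a(\sigma)\le\delta$, and hence $g(\sigma)\le\frac18$.

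The clock therefore keeps running, with $x'\ge\frac78$, until $\Psi$ reaches $T+\epsilon$ at a time
$$R'\in[U+\epsilon,\ U+8\epsilon/7]. \tag{14}$$
When $\epsilon=0$, this means $R'=U$. In either case, $\xi(R')=U$ and $\xi\le S$ before $R'$. Consequently,
$$\rho(\{R'\})\ge G(U)-G(S)\ge\lambda-\delta,\qquad \lambda-a(R')=G(R')-G(U)\le\epsilon/7\le\delta/4 .$$
So $R'$ is ready.

**Conclusion.** Starting from $R_0=0$, induction gives times $R_{k-1}<S_k<U_k\le R_k$. They tend to infinity by (13), so the solution exists and is unique on $[\xi_0,\infty)$. The estimates in (A) follow from Step 1, from (13), and from (10) together with $x(R_k)=T_k+\epsilon$. ∎

We record one more consequence for the next section. Since $x'\ge\frac78$ on $[U_{k-1},R_{k-1}]$, the bound (11), with $S=S_k$, holds on all of $[U_{k-1},S_k]$.

## 6. Proof of (B)

Mark the dependence on $\epsilon$ by a superscript. We have $0\le g^\epsilon\le K\lambda$, and each cycle has length at most $\lambda+2\delta$. By the Arzelà–Ascoli theorem and a diagonal argument, every sequence $\epsilon\downarrow0$ has a subsequence along which
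$$G^\epsilon\to G\ \text{ locally uniformly},\qquad S_k^\epsilon\to S_k,\qquad U_k^\epsilon\to U_k\quad\text{for all }k.$$
The limits satisfy $S_k-U_{k-1}\ge\theta$ and $U_k-S_k\ge\lambda-\delta$. Define $x$, $\Psi$ and $\xi$ from $G$ with $\epsilon=0$. Then $x^\epsilon\to x$ and $\Psi^\epsilon\to\Psi$ locally uniformly.

The constants in (11) and (12) do not depend on $\epsilon$. So (12) and the integrated form of (11) pass to the limit. Thus $x$ is strictly increasing on $[U_{k-1},S_k]$, and $x<x(S_k)=x(U_k)$ on $(S_k,U_k)$.

It follows that, if $\sigma\ge0$ is not one of the $U_k$, exactly one $s\in[0,\sigma]$ satisfies $x(s)=\Psi(s)=\Psi(\sigma)$, namely $s=\xi(\sigma)$. By (2), every limit point of $\xi^\epsilon(\sigma)$ is such an $s$. Hence $\xi^\epsilon(\sigma)\to\xi(\sigma)$ for all but countably many $\sigma$.

Dominated convergence in (3) now shows that $G$ is a solution for $\epsilon=0$. By (A) it is the only one, and the intervals $[S_k,U_k]$ are its plateaus. The limits therefore do not depend on the subsequence, so the whole family converges. Finally, $T_k^\epsilon=x^\epsilon(S_k^\epsilon)\to T_k$, and $R_k^\epsilon\to U_k$ by (14). ∎

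**Remark.** The formula for $h$ was used only to choose the constants. The theorem therefore holds for every probability density $h\in C^1(\mathbb R)$ that vanishes on $(-\infty,0]$, satisfies (4), and has $h'\ge2h>0$ on some interval $(0,\delta_0]$. The rate $\frac14$ in (4) and (5) may be replaced by any positive number.
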